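\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{qu}{Question}
\newtheorem{co}{Comment}
\newtheorem{defn}{Definition}
\newtheorem{notation}{Notation}
\newcommand\Z{\mathbb Z}

\begin{document}
\title{A short construction of nonintersecting splitting $\sigma$-algebras for the $T,T^{-1}$ transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An invariant $\sigma$-algebra splits if it has an independent Bernoulli complement. Answering a question of Thouvenot, Kalikow showed that the $T,T^{-1}$ transformation, which is not Bernoulli, has two splitting $\sigma$-algebras with trivial intersection. We give a short proof with a different pair: one records the scenery whenever the walker stands between two heads, and the other whenever the walker stands between two tails. The proof needs no scenery reconstruction, no coupling and no relative isomorphism theory.
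\end{abstract}

\section{Introduction}

\begin{notation}
$T$ is an invertible ergodic transformation of finite entropy on a Lebesgue probability space $(\Omega,A,\mu)$. All $\sigma$-algebras are complete, and identities hold almost everywhere.
\end{notation}

\begin{defn}
An invariant $\sigma$-algebra $B\subset A$ \emph{splits} if there is an i.i.d.\ process $(V\circ T^n)_{n\in\Z}$ which is independent of $B$ and which, together with $B$, generates $A$.
\end{defn}

Every splitting $\sigma$-algebra contains the Pinsker algebra, so only a $K$ transformation can have two of them with trivial intersection. This leads to the following weak form of Thouvenot's Question A in \cite{Th1}.

\begin{qu}
Must a transformation with two such $\sigma$-algebras be Bernoulli?
\end{qu}

The $T,T^{-1}$ transformation is $K$ \cite{Mei} but not Bernoulli \cite{K82}, so the answer is no by the following theorem.

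\begin{theorem}[Kalikow \cite{K}]\label{thm:main}
The $T,T^{-1}$ transformation has two splitting $\sigma$-algebras whose intersection is trivial.
\end{theorem}

Question A itself asks whether the intersection of two splitting $\sigma$-algebras splits in the first of them. Here that would make $T$ a product of two Bernoulli shifts, so this answer is no as well.

The proof in \cite{K}, the only earlier one we know of, uses two $\sigma$-algebras of different kinds. The first, $B$, adapts an unpublished construction of Thouvenot and splits by his relative version of Ornstein theory \cite{Th1,Th2}. The second, $C$, was constructed and shown to split by Hoffman \cite{Hof}, using Matzinger's scenery reconstruction theorem \cite{Mat}. Kalikow shows by rewriting words that a set in $B\cap C$ is insensitive to finite changes of the process, and then by a coupling that it is trivial.

We keep Thouvenot's idea of recording the scenery at the visits to a set, and Kalikow's idea of testing the intersection against finite changes. What is new is to use Thouvenot's idea twice, with two sets defined by the scenery alone, so chosen that \emph{any exchange of two consecutive steps of the walk is invisible to one of the two records}. Hoffman's and Matzinger's theorems, the rewriting and the coupling then all drop out. We also prove splitting directly. Besides the ergodicity of $T$, two classical theorems are used.

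\begin{itemize}
\item The Hewitt--Savage law \cite{HS}: a function of an i.i.d.\ sequence which is invariant under finite permutations is constant.
\item Ornstein's theorem \cite{Or}: Bernoulli shifts on finite alphabets with equal entropy are isomorphic.
\end{itemize}

After one general lemma, there are three things to do.
\\1) Define the transformation and our two $\sigma$-algebras $B_h$ and $B_t$.
\\2) Prove that $B_h\cap B_t$ is trivial.
\\3) Prove that $B_h$ and $B_t$ split.

\section{General Theory}

The following lemma belongs to Thouvenot's relative theory, but it has a short proof which avoids that theory. We recode the symbols found at certain times and then spread the output over all times. Kosloff and Soo \cite{KS} construct i.i.d.\ factors in this way, from Sinai's theorem and a matching that goes back to Meshalkin. To get an isomorphism we use Ornstein's theorem and the classical exhaustion argument of Hopf.

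\begin{lemma}\label{lem:split}
Let $B$ be a nonatomic invariant $\sigma$-algebra. Let $K_n=K_0\circ T^n$ and $U_n=U_0\circ T^n$ be positive integer valued, with $K_0$ measurable for $B$. Suppose that
\\(i) given $B$, the $U_n$ are independent and $U_n$ is uniform on $\{1,\dots,K_n\}$;
\\(ii) $B$ and the $U_n$ generate $A$.
\\Then $B$ splits.
\end{lemma}

\begin{proof}
For each $k\ge2$, use the binary expansion of $\mu(K_0=k)$ to cut $\{K_0=k\}$ into countably many pieces in $B$ whose measures are reciprocals of integers. Fix a piece $D$, with $K_0=k$ on $D$ and $\mu(D)=1/q$. Call a time $n$ \emph{marked} if $T^n\omega\in D$.

\emph{Recoding.} Given $B$, the $U_n$ at the marked times form a doubly infinite i.i.d.\ sequence, uniform on $k$ symbols. Choose a finite probability vector $p$ of entropy $(\log k)/q$, and apply to this sequence an Ornstein isomorphism onto the Bernoulli shift with marginal $p^{\otimes q}$. The isomorphism commutes with the shift, so it does not matter which marked time is numbered $0$. Each marked time now holds a list of $q$ symbols, which we call tokens. Given $B$, all tokens are independent with law $p$.

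\emph{Spreading.} Enumerate $\Z$ as $d_1,d_2,\dots$. In round $r$, each time $n$ with unsent tokens on its list sends the first of them to time $n+d_r$, unless that time has already received a token. These moves are stationary and depend only on the set of marked times.

In each round, time $0$ is as likely to send as to receive, by stationarity. It starts with $q\mu(D)=1$ token on average. Summing over the rounds gives
\[
\mathbb E(\text{number of tokens that $0$ never sends})
=\mu(\text{$0$ never receives a token}).
\]
If this number were positive then, by ergodicity, almost every orbit would have a time $n$ with a token never sent and a time $m$ which never receives. This is impossible, since $n$ would have sent to $m$ in the round with $d_r=m-n$. So every token is sent, and every time $n$ receives exactly one. Call it $V^D_n$; then $V_n^D=V_0^D\circ T^n$.

Given $B$, the process $V^D$ is i.i.d.\ with law $p$, and undoing the two steps recovers the $U_n$ at the marked times. Different pieces mark disjoint sets of times, so the processes $V^D$ are independent given $B$. Hence the conditional law of the process $V_n=(V_n^D)_D$ given $B$ is one fixed i.i.d.\ law. Thus $(V_n)$ is i.i.d.\ and independent of $B$. (Its marginal is discrete, since $T$ has finite entropy.) Together with $B$ it determines every $U_n$, as $U_n=1$ when $K_n=1$. Now apply (ii).
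\end{proof}

\section{Definitions of the $T,T^{-1}$ transformation, $B_h$ and $B_t$}

\begin{defn}
A point of $\Omega$ is a pair $\omega=(b,a)$, where the \emph{path} $b\in\{-1,1\}^\Z$ and the \emph{scenery} $a\in\{h,t\}^\Z$ are independent sequences of fair coin tosses. Write $S$ for the left shift on either space. The \emph{$T,T^{-1}$ transformation} is
\[
T(b,a)=(Sb,S^{b_0}a).
\]
The \emph{scenery at time $n$}, written $Y_n$, is the second coordinate of $T^n\omega$. Thus $Y_0=a$ and $Y_{n+1}=S^{b_n}Y_n$. We call $Y_n(0)$ the \emph{color} at time $n$.
\end{defn}

\begin{co}\label{co:basic}
Each $Y_m$ is independent of $b$, because $T^m$ preserves $\mu$. We discard the countably many periodic sceneries, so that for $m<n$ the pair $Y_m,Y_n$ determines $b_m+\dots+b_{n-1}$. The entropy of $T$ is finite: the walk visits every site, so the four-valued function $(b_0,a_0)$ generates.
\end{co}

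\begin{defn}
For $c\in\{h,t\}$ put
\[
E_c=\{a: a_{-1}=a_1=c\},\qquad
Z^c_n=\begin{cases}Y_n&\text{if }Y_n\in E_c,\\ *&\text{otherwise.}\end{cases}
\]
$B_c$ is the invariant $\sigma$-algebra generated by the process $Z^c=(Z^c_n)_{n\in\Z}$.
\end{defn}

\begin{co}
The reason for this choice is that a walker who steps off a tail cannot land between two heads. So if the walker leaves a tail and comes straight back, $Z^h$ does not show which neighbor was visited. The same holds for $Z^t$ when the walker leaves a head.
\end{co}

\section{Proof that $B_h$ and $B_t$ have trivial intersection}

\begin{defn}
Let $\tau_1:\Omega\to\Omega$ exchange $b_0$ and $b_1$, and put $\tau_n=T^{1-n}\tau_1T^{n-1}$. Then $\tau_n$ preserves $\mu$, exchanges the steps $b_{n-1}$ and $b_n$, and leaves $Y_m$ unchanged for every $m\ne n$.
\end{defn}

The next lemma is a zero-one law of a familiar kind; compare \cite{Mei,Geo}.

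\begin{lemma}\label{lem:01}
A measurable function $f$ with $f\circ\tau_n=f$ for all $n\in\Z$ is constant.
\end{lemma}

\begin{proof}
The $\tau_n$ with $n>0$ generate the finite permutations of $b_0,b_1,\dots$, and those with $n<0$ generate the finite permutations of $b_{-1},b_{-2},\dots$. All of these fix $a$. Apply the Hewitt--Savage law to each half of the path in turn, with the other coordinates held fixed. This gives $f(b,a)=g(a)$ for some $g$. On the event $\{b_{-1}=-1,\ b_0=1\}$, which is independent of $a$, the map $\tau_0$ replaces $a$ by $S^2a$. So $g\circ S^2=g$, and $g$ is constant because $S^2$ is ergodic.
\end{proof}

\begin{theorem}\label{thm:trivial}
$B_h\cap B_t$ is trivial.
\end{theorem}

\begin{proof}
We claim that for all $n$ and $\omega$,
\begin{equation}\label{eq:key}
Z^h(\tau_n\omega)=Z^h(\omega)\quad\text{or}\quad Z^t(\tau_n\omega)=Z^t(\omega).
\end{equation}
Only the scenery at time $n$ can differ between the two points, and for each of them it is $Sy$ or $S^{-1}y$, where $y=Y_{n-1}(\omega)$. Now $(Sy)_{-1}=(S^{-1}y)_1=y_0$. So if $y_0=t$ then neither scenery is in $E_h$, and if $y_0=h$ then neither is in $E_t$. This proves \eqref{eq:key}.

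Let $f$ be the indicator of a set in $B_h\cap B_t$. Off a null set $N$ we can write $f=F(Z^h)=G(Z^t)$. By \eqref{eq:key}, $f\circ\tau_n=f$ off $N\cup\tau_nN$. By Lemma~\ref{lem:01}, $f$ is constant.
\end{proof}

\section{Proof that $B_h$ and $B_t$ split}

\begin{theorem}\label{thm:split}
$B_c$ splits for $c=h$ and for $c=t$.
\end{theorem}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:split}. Call $n$ a \emph{visit} if $Y_n\in E_c$. By ergodicity the visits are unbounded in both directions. The process $Z^c$ determines $a$ up to a shift, so $B_c$ is nonatomic.

If $m<n$ are consecutive visits, let $\Gamma_m$ be the set of words of $n-m$ steps which lead from $Y_m$ to $Y_n$ without meeting $E_c$ in between. This finite set is determined by $Z^c$. Let $K_m=|\Gamma_m|$, and let $U_m$ be the lexicographic rank in $\Gamma_m$ of the actual word $b_m\dots b_{n-1}$. If $m$ is not a visit, put $K_m=U_m=1$. From $Z^c$ and the $U_m$ we recover the whole path and the scenery at a visit, hence $\omega$. This is (ii).

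For (i), fix any integers $m<n$ and condition on all $Y_i$ with $i\le m$ or $i\ge n$. By Comment~\ref{co:basic}, this amounts to fixing $Y_m$, the sum $b_m+\dots+b_{n-1}$ and all steps outside that sum, and it leaves $b_m\dots b_{n-1}$ uniform on the words with the given sum. Conditioning on $B_c$ as well restricts this uniform law to the words which produce the observed $Z^c$. On the event that $m$ and $n$ are visits, these are exactly the concatenations of one word from each $\Gamma_i$, where $i$ runs over the visits in $[m,n)$. That set depends only on $Z^c$, so the law is the same given $B_c$ alone. On this event, then, $U_m,\dots,U_{n-1}$ are independent and uniform given $B_c$. Every finite set of times lies between two visits, so (i) holds.
\end{proof}

Theorems \ref{thm:trivial} and \ref{thm:split} complete the proof of Theorem~\ref{thm:main}.

\begin{co}
Although it is not needed for the theorem, our two lemmas also give what \cite{K} proves about its own pair: $B$ splits and $B\cap C$ is trivial. Write $L=-1$ and $R=1$, and let $W$ be the block with colors $h^{10}t$ and steps $LLLRRLRLLLL$. Now call a time a visit if $W$ starts there. The $\sigma$-algebra $B$ records the visits, the sceneries at the visits, and the greatest and least displacement of the walk from each visit to the next. (In \cite{K} finite blocks of scenery are recorded; by recurrence this is equivalent.) Off a null set, two points are in the same fiber of Hoffman's splitting $\sigma$-algebra $C$ when they have the same color at all times and their sceneries are even translates of each other.

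For the splitting of $B$, let $\Gamma_m$ consist of the words of $n-m$ steps from $Y_m$ to $Y_n$ which have the recorded extreme displacements and show $W$ at the start and nowhere else. Since $h^{10}t$ cannot overlap itself, such words concatenate without creating visits, and the proof of Theorem~\ref{thm:split} applies.

For the intersection we use Kalikow's rewriting. Exchanging the fifth and sixth steps of a copy of $W$ destroys that copy. It changes neither the colors nor the set of sites covered, and it creates no new copy, again because $h^{10}t$ cannot overlap itself. Given $n$, choose visits $m<n-11$ and $m'>n$ so far apart that $\omega$ and $\tau_n\omega$ cover the same sites during $[m,m']$. In both points, destroy all copies starting strictly between $m$ and $m'$. Each point stays in its fiber of $C$, and the two results lie in one fiber of $B$. The $\tau_i$ generate a countable group preserving $\mu$, so almost surely all four points avoid any given null set. Hence a set in $B\cap C$ is invariant under every $\tau_n$, and Lemma~\ref{lem:01} applies.
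\end{co}

\end{document}
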